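\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{physrmk}[thm]{Physical Remark}

\newcommand{\defterm}[1]{\textbf{\emph{#1}}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\CA}{\mathcal A}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\bQ}{\mathbf Q}
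\newcommand{\bV}{\mathbf V}
\newcommand{\VV}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\Sf}{\mathrm{Sf}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Hard Lefschetz for semi-infinite cohomology]{Hard Lefschetz for semi-infinite cohomology and the symplectic symmetry of class $\CS$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beem and Garner showed that the relative semi-infinite complex of a graded-unitary vertex algebra carries a K\"ahler package, and deduced that it is formal and that ${\rm USp}(2)$ acts on its cohomology. We place this package in a family indexed by the cone of gauge couplings, and show that the Lefschetz operators of the family generate a product of simple Lie algebras acting by derivations. Without any unitarity assumption, we show that the $\partial\bar\partial$-type lemma behind formality is equivalent to a hard Lefschetz property. We then prove that property for the chiral algebras of class $\CS$ with maximal punctures, of every simple type and every genus, whose graded unitarity is not known in general. It follows that their gluing complexes are formal and that ${\rm Sp}(2g,\C)$ acts faithfully by automorphisms in genus $g$, as Beem and Garner expected. We also compute the equivariant character.
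\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every four-dimensional $\mathcal N=2$ superconformal field theory has an associated vertex algebra \cite{BLLPRR}, and operations on field theories have algebraic counterparts under this correspondence. Conformal gauging becomes relative semi-infinite cohomology. Its input is a vertex algebra $\CV$ with currents for a reductive Lie algebra $\fg$ at level $-2h^\vee$, and its output is the cohomology $H(\CV)$ of a differential graded (DG) vertex algebra $(C(\CV),\bQ^-)$.

Four-dimensional unitarity is reflected in a structure on the vertex algebra called \emph{graded unitarity} \cite{ABLR}. Extending the K\"ahler-type identities of Frenkel, Garland, and Zuckerman \cite{FGZ}, Beem and Garner \cite{BG} proved that $C(\CV)$ carries a K\"ahler package whenever $\CV$ is weak graded-unitary and the currents are compatible with that structure. The package includes a second differential $\bQ^+$ and implies a $\bQ^-\bQ^+$ lemma. From this lemma they deduced that $C(\CV)$ is formal and that ${\rm USp}(2)$ acts on $H(\CV)$ by automorphisms.

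The chiral algebras of class $\CS$ \cite{BPRR,Ara} show the limits of both the hypothesis and the conclusion of this theorem. They are labelled by a simple Lie algebra $\fj$ and a punctured surface, and are built by gauging copies of the algebra of the three-punctured sphere. For $\fj\neq\fsl(2)$ that algebra is, to our knowledge, not known to be graded-unitary. Moreover, ${\rm USp}(2)$ is not the whole symmetry. For $\fj=\fsl(2)$ in genus two without punctures, Kiyoshige and Nishinaka \cite{KN} found an ${\rm SU}(2)$ of automorphisms in an explicit presentation, and Beem and Meneghelli \cite{BM} enlarged it to ${\rm USp}(4)$ using free fields. The second question in the introduction of \cite{BG} predicts ${\rm USp}(2g)$ in genus $g$ and asks for a systematic explanation. In this paper we give such an explanation and prove the prediction.

Our starting point is that \emph{every} invariant symmetric bilinear form $\omega$ on $\fg$ defines a derivation $L_\omega$ of degree two on $H(\CV)$. We call $\omega$ \emph{Lefschetz} if $L_\omega^d:H^{-d}(\CV)\to H^d(\CV)$ is bijective for all $d\geqslant0$. Each nondegenerate $\omega$ also has its own second differential $\bQ^+_\omega$. Section \ref{sec:lefschetz} identifies exactly when the $\bQ^-\bQ^+$ lemma holds.

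\medskip\noindent\textbf{Theorem} (Theorem \ref{thm:criterion})\textbf{.}
\textit{Let $\CV$ have a Hamiltonian $\wh\fg_{-2h^\vee}$ action and let $\omega$ be nondegenerate. The $\bQ^-\bQ^+_\omega$ lemma holds if and only if $\omega$ is Lefschetz, and in that case $C(\CV)$ is formal.}
\medskip

Each Lefschetz form determines an $\fsl(2)$ of derivations of $H(\CV)$. Imitating the construction of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ver} for K\"ahler manifolds, we let $\fL(\CV)$ be the Lie algebra that these generate, completed with respect to conformal weight. In Section \ref{sec:cone} we strengthen the theorem of \cite{BG} under its original hypotheses.

\medskip\noindent\textbf{Theorem} (Theorems \ref{thm:cone} and \ref{thm:semisimple})\textbf{.}
\textit{Let $\CV$ be weak graded-unitary with a good Hamiltonian $\wh\fg_{-2h^\vee}$ action. Every positive-definite invariant form gives a K\"ahler package on $(C(\CV),\bQ^-)$. The Lie algebra $\fL(\CV)$ is a product of finite-dimensional simple Lie algebras, and a compact real form of it preserves the weak graded-unitary structure of $H(\CV)$.}
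\medskip

In Section \ref{sec:critical} we prove hard Lefschetz without unitarity. The setting is a graph $\Gamma$, with two critical-level current algebras gauged along each edge and a common Feigin--Frenkel center at each vertex. Under a vanishing hypothesis for a spanning tree, Theorem \ref{thm:graph} shows that the cohomology is a sum of fermionic Fock spaces built on $H_1(\Gamma)\oplus H^1(\Gamma)$, and that $L_\omega$ acts through the period matrix of $\Gamma$ with edge lengths $\omega$. The main external input is the description of Weyl modules at the critical level by Frenkel and Gaitsgory \cite{FGW,FGS}. In Section \ref{sec:classS} we apply this to the class $\CS$ algebra $\CV_{g,s}$ of genus $g$ with $s$ maximal punctures and obtain our main result.

\medskip\noindent\textbf{Theorem} (Theorem \ref{thm:classS})\textbf{.}
\textit{Let $\fj$ be any simple Lie algebra, $g\geqslant1$, and $2g-2+s>0$. The gluing complexes that compute $\CV_{g,s}$ are formal, and ${\rm Sp}(2g,\C)$ acts faithfully on $\CV_{g,s}$ by vertex algebra automorphisms fixing the currents at the punctures. The equivariant character is given by Eq.~\eqref{eq:character}. For $\fj=\fsl(2)$, a compact form ${\rm USp}(2g)$ preserves the graded-unitary structure.}
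\medskip

We do not settle the following questions.
\begin{enumerate}
\item Is $\CV_{g,s}$ graded-unitary for $\fj\neq\fsl(2)$? We obtain formality and the symplectic symmetry in that case, but no positivity statement.
\item Which Lie algebras $\fL(\CV)$ arise from Lagrangian superconformal gauge theories?
\end{enumerate}

\section{Lefschetz operators on relative semi-infinite cohomology}\label{sec:lefschetz}

In this section we introduce the operators $L_\omega$ and develop the consequences of the hard Lefschetz property. No unitarity is assumed.

Throughout the paper, vertex algebras may have odd elements and brackets are graded. All vertex algebras and modules are graded by \emph{weights} $h\in\frac12\Z$ that are bounded below, with finite-dimensional weight spaces. The word \emph{degree} refers to ghost number. For $x$ of weight $h$ we write $x(z)=\sum x_{(n)}z^{-n-1}$ and $x_{[n]}=x_{(n+h-1)}$, so that $x_{[n]}$ has weight $-n$.

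\subsection{The relative complex}

Let $\fg$ be the complexification of a compact Lie algebra $\fg_c$, and let $f_{AB}^C$ be the structure constants in a basis of $\fg_c$. A \defterm{Hamiltonian $\wh\fg_{-2h^\vee}$ action} on $\CV$ is given by currents $J_A\in\CV$ of weight one, with level $-2h^\vee$ on each simple factor and level zero on the center. Introduce ghosts $b_A(z)=\sum b_{A,n}z^{-n-1}$ and $c^A(z)=\sum c^A_nz^{-n}$, of degrees $-1$ and $1$, with $[c^A_m,b_{B,n}]=\delta^A_B\delta_{m+n,0}$. The fields $b_A$ and $\partial c^A$ generate a symplectic fermion algebra $\Sf$. The relative complex of a $\wh\fg_{-2h^\vee}$-module $M$ is $C(M)=(M\otimes\Sf)^\fg$, with differential
\begin{equation}\label{eq:Q}
\bQ^-=\sum_{n\neq0}c^A_{-n}J_{A,n}-\frac12\sum_{m,\,n,\,m+n\neq0}f_{AB}^C\,c^A_{-m}c^B_{-n}b_{C,m+n}~.
\end{equation}
We write $H(M)$ for its cohomology. For $M=\CV$ the complex is a DG vertex algebra; see \cite[Section 3.1]{BG}.

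Let $\Pi$ be the degree operator. For an invariant symmetric bilinear form $\omega$ on $\fg$, set
\[
L_\omega=\sum_{n>0}n\,\omega_{AB}\,c^A_{-n}c^B_n~,\qquad
\Lambda_\omega=\sum_{n>0}\frac1n\,\omega^{AB}\,b_{A,-n}b_{B,n}~,
\]
where $\Lambda_\omega$ is defined only when $\omega$ has an inverse $\omega^{AB}$. These are the $\fg$-invariant derivations of $\Sf$ given on generators by
\[
L_\omega:\ b_A\mapsto\omega_{AB}\partial c^B,\quad\partial c^A\mapsto0~,\qquad\qquad
\Lambda_\omega:\ \partial c^A\mapsto\omega^{AB}b_B,\quad b_A\mapsto0~.
\]
Thus $(L_\omega,\Pi,\Lambda_\omega)$ is an $\fsl(2)$ triple of derivations of $C(\CV)$.

Viewed as a cochain of the loop algebra, $L_\omega$ is the Kac--Moody cocycle of $\omega$. Hence $[\bQ^-,L_\omega]=0$, and $L_\omega$ descends to a derivation of $H(\CV)$. We will also use the standard anomaly formula: if the level of the currents is shifted by $\omega$, then Eq.~\eqref{eq:Q} still defines an odd derivation of $(\CV\otimes\Sf)^\fg$, and its square is $L_\omega$.

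For nondegenerate $\omega$, the differential $\bQ^-$ is a highest weight vector of $\fsl(2)$-weight one in the endomorphisms of each weight space. It therefore spans a doublet with the derivation
\[
\bQ^+=\bQ^+_\omega\coloneqq[\Lambda_\omega,\bQ^-]~.
\]
Applying $\ad\Lambda_\omega$ once and twice to $[\bQ^-,\bQ^-]=0$ gives $[\bQ^\alpha,\bQ^\beta]=0$ for all $\alpha,\beta\in\{+,-\}$.

\subsection{Hard Lefschetz and the $\bQ^-\bQ^+$ lemma}

A \defterm{Lefschetz space} is a finite-dimensional graded vector space $A$ with an operator $L$ of degree two such that $L^d:A^{-d}\to A^d$ is bijective for all $d\geqslant0$. Equivalently, $L$ and the degree operator belong to an $\fsl(2)$ triple $(L,\Pi,F)$.

\begin{lem}\label{lem:rigid}
A map of Lefschetz spaces that preserves degrees and commutes with $L$ also commutes with $F$. In particular, $F$ is unique.
\end{lem}

\begin{proof}
Such a map is a highest weight vector of $\fsl(2)$-weight zero in a finite-dimensional representation, so it is invariant.
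\end{proof}

\begin{dfn}
The form $\omega$ is \defterm{Lefschetz} if $L_\omega$ makes every weight space of $H(\CV)$ a Lefschetz space. We then denote the third member of the triple by $F_\omega$.
\end{dfn}

As in \cite{BG}, the \defterm{$\bQ^-\bQ^+$ lemma} is the assertion that a vector which is closed for both differentials and exact for one of them lies in $\im\bQ^-\bQ^+$.

\begin{thm}\label{thm:criterion}
Let $\CV$ have a Hamiltonian $\wh\fg_{-2h^\vee}$ action and let $\omega$ be nondegenerate. The following are equivalent.
\begin{enumerate}
\item[(i)] The form $\omega$ is Lefschetz.
\item[(ii)] As a module over the exterior algebra $\mathcal E$ on $\bQ^-$ and $\bQ^+_\omega$, the space $C(\CV)$ is the direct sum of a free module and a trivial module.
\item[(iii)] The $\bQ^-\bQ^+_\omega$ lemma holds.
\end{enumerate}
If they hold, then $C(\CV)$ is formal: the natural maps
\[
(C(\CV),\bQ^-)\longleftarrow(\ker\bQ^+,\bQ^-)\longrightarrow(\ker\bQ^+/\im\bQ^+,0)
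\]
are quasi-isomorphisms of DG vertex algebras.
\end{thm}

\begin{rmk}
The new implication is (i)$\Rightarrow$(ii), which parallels a theorem of Merkulov on symplectic manifolds \cite{Mer}. The consequences of (iii) are due to \cite{BG}, following \cite{DGMS}.
\end{rmk}

\begin{proof}
We work in a single weight space $C$.

(i)$\Rightarrow$(ii). The operator $D=\bQ^-\bQ^+$ commutes with $\fsl(2)$. Choose an $\fsl(2)$-stable complement $P$ to its kernel. The action map $\mathcal E\otimes P\to C$ is injective on the socle $D\otimes P$, hence injective. Its image $\mathcal EP$ is an $\fsl(2)$-stable free submodule, so it is $\bQ^-$-acyclic, and $C'=C/\mathcal EP$ has the same cohomology as $C$. Free $\mathcal E$-modules are injective, so it suffices to show that $\mathcal E$ acts trivially on $C'$.

Let $K\subset C'$ be the joint kernel of $\bQ^\pm$, and let $A$ be an $\fsl(2)$-stable complement to $K$. Since $D$ vanishes on $C'$, both differentials map $A$ into $K$. Hence
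\[
H(C',\bQ^-)=A_0\oplus K/\bQ^-A~,\qquad A_0=A\cap\ker\bQ^-~.
\]
Both summands are graded and $L_\omega$-stable, so both are Lefschetz spaces. By Lemma \ref{lem:rigid} for the inclusion $A_0\subset A$, the subspace $A_0$ is $\Lambda_\omega$-stable. It is then killed by $\bQ^+=[\Lambda_\omega,\bQ^-]$, so $A_0\subset A\cap K=0$. Thus $\bQ^-$ is injective on $A$. The operator $\Pi$ is traceless on the Lefschetz spaces $A$, $K$, and $K/\bQ^-A$, and therefore
\[
0=\Tr_{\bQ^-A}\Pi=\Tr_A\Pi+\dim A=\dim A~.
\]

(ii)$\Rightarrow$(iii). In a free module the joint kernel of $\bQ^\pm$ equals $\im D$, and in a trivial module only zero is exact. The assertion about formality is likewise immediate for free and for trivial modules. The two maps are morphisms of vertex algebras because $\bQ^+$ is a derivation.

(iii)$\Rightarrow$(i). The map $(\ker\bQ^-\cap\ker\bQ^+)/\im D\to H(C,\bQ^-)$ is injective by (iii). It is also surjective: if $\bQ^-x=0$, then $\bQ^+x=Dy$ for some $y$, and $x+\bQ^-y$ is killed by both differentials. The source of this map is an $\fsl(2)$-module, which gives (i).
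\end{proof}

\subsection{Derivations from hard Lefschetz}

\begin{dfn}
Let $\fL_h$ be the Lie algebra of operators on $H(\CV)_{\leqslant h}$ generated by $L_\omega$ and $F_\omega$ for all Lefschetz forms $\omega$. The \defterm{Lefschetz algebra} is $\fL(\CV)=\varprojlim_h\fL_h$.
\end{dfn}

\begin{prop}\label{prop:derivations}
The Lefschetz algebra acts on $H(\CV)$ by derivations. It annihilates every class of degree zero that is annihilated by all the $L_\omega$.
\end{prop}

\begin{proof}
Each product $H_h\otimes H_{h'}\to H_{h+h'-n-1}$, $x\otimes y\mapsto x_{(n)}y$, preserves degrees and commutes with $L_\omega$. By Lemma \ref{lem:rigid} it commutes with $F_\omega$, which says that $F_\omega$ is a derivation. This property passes to brackets, and it passes to the limit because it involves only finitely many weights at a time. For the second assertion, apply Lemma \ref{lem:rigid} to maps $\C\to H_h$.
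\end{proof}

\section{Graded unitarity and the K\"ahler cone}\label{sec:cone}

In this section $\CV$ is a weak graded-unitary vertex algebra of CFT type with a good Hamiltonian $\wh\fg_{-2h^\vee}$ action, in the sense of \cite{BG}. We show that every positive form is Lefschetz and then study $\fL(\CV)$.

The hypotheses enter through the following facts. The space $\CV$ has a positive-definite inner product. It is orthogonally graded by weight and by an operator $R$ with eigenvalues in $\frac12\Z$, and these two gradings determine the Grassmann parity. Put $\sigma=\ii^{2R}$. By \cite[proof of Lemma 3.16]{BG}, the modes of the current attached to any $x\in\fg_c$ satisfy:
\begin{enumerate}
\item[(G1)] $J_{x,n}^\dagger=-\sigma^{-1}J_{x,-n}\,\sigma$;
\item[(G2)] $J_{x,n}$ changes $R$ by $0$ or $-1$ if $n>0$, by $0$ if $n=0$, and by $0$ or $1$ if $n<0$.
\end{enumerate}

\subsection{A family of K\"ahler packages}

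The \defterm{K\"ahler cone} $\CK$ is the set of invariant forms that are real and positive-definite on $\fg_c$. Given $\omega\in\CK$, take an $\omega$-orthonormal basis of $\fg_c$ and give $\Sf$ the positive-definite Fock inner product with
\[
(c^A_n)^\dagger=\tfrac1{|n|}\,b_{A,-n}~,\qquad (b_{A,n})^\dagger=|n|\,c^A_{-n}\qquad(n\neq0)~.
\]
Extend $R$ to $\CV\otimes\Sf$ by giving each ghost excitation $R=\frac12$. By (G2), $R$ preserves $C(\CV)$.

\begin{thm}\label{thm:cone}
For every $\omega\in\CK$ we have $L_\omega^\dagger=\Lambda_\omega$, and the adjoints $\overline\bQ_\pm=(\bQ^\pm)^\dagger$ satisfy
\[
[\overline\bQ_\alpha,\overline\bQ_\beta]=0~,\qquad[\bQ^\alpha,\overline\bQ_\beta]=\delta^\alpha_\beta\,\Delta_\omega
\]
for a single operator $\Delta_\omega$. There are Hodge decompositions
\[
C(\CV)=\ker\Delta_\omega\oplus\im\bQ^\pm\oplus\im\overline\bQ_\pm~,
\]
and $\ker\Delta_\omega$ is preserved by $L_\omega$, $\Lambda_\omega$, and $R$. In particular, $\omega$ is Lefschetz.
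\end{thm}

\begin{rmk}
For one normalized form $\kappa\in\CK$ this is the K\"ahler package of \cite[Theorem 3.20]{BG}. We follow the idea of that proof, arranged so that the normalization plays no role. As $\omega$ varies, $\bQ^-$ stays fixed while $\bQ^+$ and the harmonic representatives can change.
\end{rmk}

\begin{proof}
The identity $L_\omega^\dagger=\Lambda_\omega$ is immediate. The automorphism $w=\exp\frac\pi2(\Lambda_\omega-L_\omega)$ sends $\partial c^A\mapsto b_A$ and $b_A\mapsto-\partial c^A$, and $w\bQ^-w^{-1}=\bQ^+$. Consider the anti-linear anti-homomorphism $X^*=\sigma X^\dagger\sigma^{-1}$. On modes it is given by
\[
J_{A,n}^*=-J_{A,-n}~,\qquad
(c^A_n)^*=\tfrac\ii n\,b_{A,-n}=\ii\,wc^A_{-n}w^{-1}~,\qquad
b_{A,n}^*=\ii n\,c^A_{-n}=-\ii\,wb_{A,-n}w^{-1}~.
\]
Insert these in Eq.~\eqref{eq:Q}. The first sum acquires the factor $-\ii$. The second acquires the factor $\ii\cdot\ii\cdot(-\ii)$, and a sign from reversing three anticommuting modes. Hence $(\bQ^-)^*=-\ii\,\bQ^+$.

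By (G2), each term of $\bQ^\pm$ is a sum of operators that change $R$ by $\pm\frac12$. For the cubic terms this holds because the mode numbers sum to zero. Any such operator satisfies $\sigma^{-1}X\sigma=-2\ii[R,X]$. This gives the first of the identities
\begin{equation}\label{eq:adjoints}
\overline\bQ_-=-2[R,\bQ^+]~,\qquad\overline\bQ_+=2[R,\bQ^-]~,
\end{equation}
and the second follows from $\overline\bQ_+=[\overline\bQ_-,L_\omega]$. Now apply $\ad R$ to $[\bQ^\alpha,\bQ^\beta]=0$. For $\alpha=\beta$ we get $[\bQ^\pm,\overline\bQ_\mp]=0$, and for $\alpha\neq\beta$ we get $[\bQ^+,\overline\bQ_+]=[\bQ^-,\overline\bQ_-]$. The relations among the $\overline\bQ_\alpha$ follow by taking adjoints.

Hodge theory in each weight space gives the decompositions. It also shows that $\ker\Delta_\omega\cong H(\CV)$ is the joint kernel of $\bQ^\pm$ and $\overline\bQ_\pm$. By Eq.~\eqref{eq:adjoints} and $[R,[R,\bQ^\pm]]=\frac14\bQ^\pm$, the span of these four operators is normalized by $L_\omega$, $\Lambda_\omega$, and $R$.
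\end{proof}

\subsection{Semisimplicity of the Lefschetz algebra}

By \cite[Theorem 4.1]{BG}, $H(\CV)$ is weak graded-unitary, with the inner product and $R$-grading that it inherits from $\ker\Delta_\kappa$.

\begin{thm}\label{thm:semisimple}
The Lie algebra $\fL(\CV)$ is a product of finite-dimensional simple Lie algebras, and there are finitely many factors if $H(\CV)$ is finitely generated. Its anti-Hermitian elements form a real form, whose exponentials are automorphisms of $H(\CV)$ as a weak graded-unitary vertex algebra.
\end{thm}

\begin{rmk}
The corresponding fact for polarized Lefschetz modules is due to Looijenga and Lunts \cite{LL}.
\end{rmk}

\begin{proof}
Take the inner product and the automorphism $w$ attached to $\kappa$, and identify $H(\CV)$ with $\ker\Delta_\kappa$. The orthogonal projection $p$ onto this subspace commutes with $w$ and $R$. For any invariant form $\omega$, the action of $L_\omega$ on cohomology is $pL_\omega p$. On $C(\CV)$, in a $\kappa$-orthonormal basis,
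\[
L_\omega^\dagger=\sum_{n>0}\frac1n\,\overline{\omega_{AB}}\;b_{A,-n}b_{B,n}=-wL_{\bar\omega}w^{-1}~,
\]
so the same relation holds on cohomology. The anti-linear Lie algebra automorphism $X\mapsto-w^{-1}X^\dagger w$ therefore fixes $\Pi$ and sends $L_\omega$ to $L_{\bar\omega}$. If $\omega$ is Lefschetz, it follows that $\bar\omega$ is Lefschetz, and by uniqueness $F_\omega$ is sent to $F_{\bar\omega}$. Thus this automorphism preserves $\fL_h$. So does conjugation by $w=\exp\frac\pi2(F_\kappa-L_\kappa)$. Hence $\fL_h^\dagger=\fL_h$, and $\fL_h$ is the complexification of a compact Lie algebra. It is generated by copies of $\fsl(2)$, so it is semisimple.

A surjection of semisimple Lie algebras is a projection onto some of the simple factors, which gives the product decomposition of the limit. If $H(\CV)$ is generated in weights at most $h$, then $\fL(\CV)=\fL_h$ by Proposition \ref{prop:derivations}.

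The operators $L_\omega$ commute with $R$ and with the M\"obius generators. By Lemma \ref{lem:rigid}, so does $\fL(\CV)$. Exponentials of its elements therefore preserve the filtration and the normalized invariant bilinear form, the latter being unique. The unitary ones also preserve the conjugation, which is determined by $\sigma$ and the two forms.
\end{proof}

\section{Gluing at the critical level}\label{sec:critical}

We now drop unitarity and prove hard Lefschetz for gaugings of critical-level currents. We first attach two fermionic fields to each element of the Feigin--Frenkel center. We then show that their modes generate a Clifford algebra, which accounts for all the cohomology in nonzero degree.

\subsection{The Feigin--Frenkel center}

Let $\fj$ be a simple Lie algebra of rank $r$, and let $\fz=V^{-h^\vee}(\fj)^{\fj[t]}$ be the center of its universal affine vertex algebra at the critical level. Identify $V^{-h^\vee+\epsilon}(\fj)$ with $U(t^{-1}\fj[t^{-1}])[\epsilon]$. The first-order terms
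\[
\{z_{(n)}w\}=\epsilon^{-1}z_{(n)}w\big|_{\epsilon=0}\qquad(z,w\in\fz,\ n\geqslant0)
\]
make $\fz$ a Poisson vertex algebra. The usual commutator formula then gives a Lie bracket $\{-,-\}$ on the space of modes $\fz[t^{\pm1}]/\im(\partial+\partial_t)$. Let $Z$ be the symmetric algebra of this space, graded by weight.

For a dominant integral weight $\lambda$, let $E_\lambda$ be the simple $\fj$-module, $\VV_\lambda$ the Weyl module induced from it at the critical level, and $\LL_\lambda$ the graded simple quotient of $\VV_\lambda$. We place $E_\lambda$ in weight zero. The algebra $Z$ acts on $\LL_\lambda$ through a character $\chi_\lambda$, which vanishes in nonzero weights. For $n\geqslant1$ put
\[
r_n(\lambda)=r-\#\{\alpha>0:\langle\lambda+\rho,\alpha^\vee\rangle=n\}~,
\]
and let $U_\lambda$ be a graded vector space of dimension $r_n(\lambda)$ in weight $n$. We quote two theorems.

\begin{thm}[Feigin--Frenkel \cite{FF}; see {\cite[Chapters 4 and 8]{Fre}}]\label{thm:FF}
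The differential algebra $\fz$ is freely generated by homogeneous elements $S_1,\dots,S_r$. Their modes are coordinates on the space of opers on the punctured disc for the Langlands dual Lie algebra $\check\fj$. This identification respects loop rotation and takes $\{-,-\}$ to a nonzero multiple of the Drinfeld--Sokolov bracket. The character $\chi_\lambda$ is an oper with regular singularity whose residue is the class of $-\lambda-\rho$.
\end{thm}

In particular, the numbers $\chi_\lambda(S_{i,[0]})$ determine $\lambda$.

\begin{thm}[Frenkel--Gaitsgory \cite{FGW,FGS}]\label{thm:FG}
The image of $Z$ in ${\rm End}\,\VV_\lambda$ is a graded polynomial algebra $\fz_\lambda\cong{\rm Sym}\,U_\lambda$. The module $\VV_\lambda$ is free over $\fz_\lambda$, and $\LL_\lambda=\VV_\lambda/U_\lambda\VV_\lambda$. There is an isomorphism of graded $\fz_\lambda$-modules
\[
H^\bullet(\fj[t],\fj;\VV_\lambda\otimes E_\lambda^*)={\rm Ext}^\bullet(\VV_\lambda,\VV_\lambda)\cong\Omega^\bullet(\fz_\lambda)=\fz_\lambda\otimes{\textstyle\bigwedge^\bullet}U_\lambda~.
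\]
\end{thm}

Here cochains are continuous and ${\rm Ext}$ is taken among $\fj[[t]]$-integrable modules. The last isomorphism is in \cite[Sections 1.4 and 2.2]{FGS}; for $\lambda=0$ it is due to Frenkel and Teleman \cite{FT}. The next lemma is a pointwise form of the nondegeneracy of the Poisson structure used in \cite{FGS}.

\begin{lem}\label{lem:rank}
For $n\geqslant1$, the $r\times r$ matrix $\chi_\lambda\{S_{i,[n]},S_{j,[-n]}\}$ has rank at least $r_n(\lambda)$.
\end{lem}

\begin{proof}
Let $\mathfrak n\subset\mathfrak b\subset\check\fj$ be the nilradical and Borel subalgebra opposite to a principal nilpotent $f$. Opers are the operators $t\partial_t+f+v(t)$, with $v\in\mathfrak b(\!(t)\!)$, modulo the gauge action of $\mathfrak n(\!(t)\!)$. The oper $\chi_\lambda$ is invariant under loop rotation, so it has a constant representative $t\partial_t+A$, with $A$ conjugate to $-\lambda-\rho$. Put $D_n=n+\ad A$. The $t^n$-component of the tangent space at $\chi_\lambda$, and the dual of the $t^{-n}$-component, are
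\[
T_n=\mathfrak b/D_n\mathfrak n~,\qquad T_{-n}^*=\{X\in\check\fj:D_nX\in\mathfrak b\}/\mathfrak n~.
\]
Both have dimension $r$. The Drinfeld--Sokolov bracket is the Hamiltonian reduction of the Kirillov--Kostant bracket on connections. Up to a nonzero constant, our matrix therefore represents the map $T_{-n}^*\to T_n$, $X\mapsto D_nX$. The kernel of this map is the image of $\ker D_n$, and $\dim\ker D_n=r-r_n(\lambda)$.
\end{proof}

\subsection{Fermions from a single edge}

Let $\theta$ be the Chevalley involution of $\fj$. Set
\[
\CA=V^{-h^\vee}(\fj)\otimes V^{-h^\vee}(\fj)~,
\]
with the Hamiltonian $\wh\fj_{-2h^\vee}$ action $x\mapsto x\otimes1+1\otimes\theta(x)$. We use this action for every $\CA$-module. For $z\in\fz$ write $z'=z\otimes1$ and $z''=1\otimes z$; these are central cocycles in $C(\CA)$. In this subsection $\bQ=\bQ^-$, and $L$ is the Lefschetz operator of the normalized invariant form of $\fj$.

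We begin with the standard semi-infinite Shapiro lemma. It holds equally with the factors exchanged.

\begin{lem}\label{lem:shapiro}
For a module $M$ at the critical level, the inclusion of $M\otimes E_\lambda$ in $M\otimes\VV_\lambda$ induces an isomorphism $H^\bullet(\fj[t],\fj;M\otimes E_\lambda^*)\cong H^\bullet(M\otimes\VV_\lambda)$.
\end{lem}

\begin{proof}
Let $p$ be the total weight carried by $\VV_\lambda$ and by the $b$ ghosts. The differential does not increase $p$. The subcomplex $p=0$ is the Chevalley--Eilenberg complex of the left-hand side, since the $\theta$-twist of $E_\lambda$ is $E_\lambda^*$. The associated graded complex is the $\fj$-invariant part of the tensor product of the cochain complex of $t\fj[t]$ with values in $M$ and the chain complex of $t^{-1}\fj[t^{-1}]$ with values in $\VV_\lambda$. As $\VV_\lambda$ is free over $U(t^{-1}\fj[t^{-1}])$, this is acyclic for $p>0$.
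\end{proof}

In particular, $H^d(\CA)=0$ for $d<0$, and every class in $H^0(\CA)$ is represented by some $z''$. The following lemma is a variant of the comparison of left and right centers in \cite{FGD}.

\begin{lem}\label{lem:beta}
For each homogeneous $z\in\fz$ there is a vector $\beta(z)\in C^{-1}(\CA)$ of the same weight with $\bQ\beta(z)=z'-z''$.
\end{lem}

\begin{proof}
We can write $z'-\wt z{}''=\bQ\beta$ with $\wt z\in\fz$, and must show that $\wt z=z$. Let $\fj_-=t^{-1}\fj[t^{-1}]$. By Eq.~\eqref{eq:Q}, the ghost-free component of a coboundary lies in $\fj_-\CA$. Let $u\mapsto u^{\sf t}$ be the anti-automorphism of $U(\fj_-)$ that extends $-\theta$. The map $\CA\to U(\fj_-)$, $u\otimes v\mapsto u^{\sf t}v$, annihilates $\fj_-\CA$. Hence $\wt z=z^{\sf t}$.

The triangular decomposition $\fj=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n^+$ gives
\[
U(\fj_-)=U(\mathfrak h_-)\oplus\big(\mathfrak n^-_-\,U(\fj_-)+U(\fj_-)\,\mathfrak n^+_-\big)~.
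\]
The map $u\mapsto u^{\sf t}$ fixes the first summand pointwise and preserves the second. So $z$ and $\wt z$ have the same projection to $U(\mathfrak h_-)$. This projection is injective on $\fz$. Indeed, the symbol of an element of $\fz$ is an invariant polynomial on $\fj[[t]]$, the projection restricts it to $\mathfrak h[[t]]$, and every element of $\fj[[t]]$ with regular semisimple constant term is conjugate into $\mathfrak h[[t]]$.
\end{proof}

\begin{prop}\label{prop:edge}
For each homogeneous $z\in\fz$ there is a cocycle $\gamma(z)\in C^1(\CA)$ of the same weight such that, modulo coboundaries and for all $n\geqslant0$,
\begin{gather*}
\beta(z)_{(n)}\beta(w)\equiv0~,\qquad\gamma(z)_{(n)}\gamma(w)\equiv0~,\qquad\gamma(z)_{(n)}\beta(w)\equiv-\{z_{(n)}w\}'~,\\
L\beta(z)\equiv\gamma(z)~,\qquad L\gamma(z)\equiv0~.
\end{gather*}
\end{prop}

\begin{rmk}
The cocycles $\gamma(z)$ are obtained by varying the level, as in \cite{FT}. The relation $L\beta\equiv\gamma$ is what will produce hard Lefschetz.
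\end{rmk}

\begin{proof}
Since $\bQ\beta(z)$ and $\bQ\beta(w)$ are central, $\beta(z)_{(n)}\beta(w)$ is closed. It has degree $-2$, so it is exact.

Now shift the level of the first factor of $\CA$ by a variable $\epsilon$. This deforms the vertex algebra structure of $C(\CA)[\epsilon]$, and Eq.~\eqref{eq:Q} defines a derivation $\bQ_\epsilon$ with $\bQ_\epsilon^2=\epsilon L$. We have $\bQ_\epsilon z''=0$ and $\bQ_\epsilon z'=\epsilon\gamma_\epsilon(z)$ for some $\gamma_\epsilon(z)$. Put $\gamma(z)=\gamma_0(z)$. From $Lz'=0$ we get $\bQ_\epsilon\gamma_\epsilon(z)=0$, and applying $\bQ_\epsilon$ again gives $L\gamma_\epsilon(z)=0$.

Next write $\bQ_\epsilon\beta(z)=z'-z''+\epsilon x_\epsilon$. Apply $\bQ_\epsilon$, divide by $\epsilon$, and set $\epsilon=0$. The result is $L\beta(z)=\gamma(z)+\bQ x_0$.

Finally, for $n\geqslant0$ the operator $z'_{(n)}$ is divisible by $\epsilon$. Let $D$ be the value of $\epsilon^{-1}z'_{(n)}$ at $\epsilon=0$. The identity $[\bQ_\epsilon,z'_{(n)}]=\epsilon\gamma_\epsilon(z)_{(n)}$ gives $\gamma(z)_{(n)}=\bQ D-D\bQ$. Hence $\gamma(z)_{(n)}\gamma(w)$ is exact, and
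\[
\gamma(z)_{(n)}\beta(w)\equiv-D(w'-w'')=-\{z_{(n)}w\}'~.\qedhere
\]
\end{proof}

We also need an upper bound on the cohomology of simple modules. Characters record weights, without signs, and are compared coefficientwise.

\begin{lem}\label{lem:bound}
We have $\ch H(\LL_\lambda\otimes\LL_\lambda)\leqslant\prod_{n\geqslant1}(1+q^n)^{2r_n(\lambda)}$. The subspace of weight zero is one-dimensional and has degree zero.
\end{lem}

\begin{proof}
Let $u_1,u_2,\dots$ be a homogeneous basis of $U_\lambda$, of weights $n_1,n_2,\dots$, and put $M_k=\VV_\lambda/(u_1,\dots,u_k)\VV_\lambda$. By Theorem \ref{thm:FG} there are exact sequences
\[
0\to M_{k-1}\xrightarrow{\ u_k\ }M_{k-1}\to M_k\to0~,
\]
and $M_k$ agrees with $\LL_\lambda$ up to any given weight once $k$ is large. By Lemma \ref{lem:shapiro} and Theorem \ref{thm:FG}, $H(\VV_\lambda\otimes\VV_\lambda)\cong\fz_\lambda\otimes\bigwedge U_\lambda$, with $\fz_\lambda$ acting on the first factor. The long exact sequences give inductively $H(M_k\otimes\VV_\lambda)\cong\fz_\lambda/(u_1,\dots,u_k)\otimes\bigwedge U_\lambda$. Hence $H(\LL_\lambda\otimes\VV_\lambda)\cong\bigwedge U_\lambda$. The same sequences in the second factor give
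\[
\ch H(\LL_\lambda\otimes M_k)\leqslant(1+q^{n_k})\,\ch H(\LL_\lambda\otimes M_{k-1})~,
\]
which proves the bound. In weight zero the complex is the line $(E_\lambda\otimes E_\lambda^*)^\fj$.
\end{proof}

\subsection{Graphs and Clifford relations}

Let $\Gamma$ be a finite connected graph with set of oriented edges $E$ and first Betti number $g\geqslant1$. Loops and multiple edges are allowed. We attach a copy of $\CA$ to each edge, with one tensor factor at each end, and take $\fg=\fj^{\oplus E}$. An invariant form on $\fg$ is then a vector $\omega\in\C^E$, and $L_\omega=\sum_e\omega_eL_e$.

\begin{dfn}
A \defterm{$\Gamma$-module} is an $\CA^{\otimes E}$-module on which, for each vertex, all the copies of $\fz$ at that vertex act by the same fields. A \defterm{$\Gamma$-algebra} is a vertex algebra with a weight-preserving morphism from $\CA^{\otimes E}$ that makes it a $\Gamma$-module.
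\end{dfn}

View $H_1(\Gamma)\subset\C^E$ as the space of cycles, and let $[e]\in H^1(\Gamma)$ be the functional $a\mapsto a_e$. Put
\[
W=H_1(\Gamma)\oplus H^1(\Gamma)~,\qquad\Omega\big((a,\alpha),(a',\alpha')\big)=\alpha'(a)-\alpha(a')~,
\]
with the summands in degrees $-1$ and $1$. Define $\ell_e\in\fsp(W)$ by $\ell_e(a,\alpha)=(0,a_e[e])$, and set $\ell_\omega=\sum_e\omega_e\ell_e$. As a map $H_1(\Gamma)\to H^1(\Gamma)$, this is the \defterm{period matrix}, that is, the symmetric form $\sum_e\omega_ea_ea'_e$.

For a $\Gamma$-module $M$, the complex $C(M)$ is a DG module over $C(\CA)^{\otimes E}$. Let $\beta_e(z)$ and $\gamma_e(z)$ be the vectors constructed above, placed in the factor $e$. For a cycle $a$, put $\beta_a(z)=\sum_ea_e\beta_e(z)$. The modes of $\beta_a(z)$ anticommute with $\bQ^-$ on $C(M)$, because the terms $a_e(z'-z'')$ cancel at each vertex.

Let $\mathcal F$ be the span of the modes $S_{i,[n]}$. For $x=S_{i,[n]}$ write $\beta_a(x)=\beta_a(S_i)_{[n]}$ and $\gamma_e(x)=\gamma_e(S_i)_{[n]}$, and extend linearly to $x\in\mathcal F$. By Lemma \ref{lem:beta}, all vertices define the same action of $Z$ on $H(M)$. It commutes with these operators and with the $L_e$. Proposition \ref{prop:edge} gives the following relations on $H(M)$:
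\begin{equation}\label{eq:relations}
\begin{gathered}
{[\beta_a(x),\beta_{a'}(y)]}=[\gamma_e(x),\gamma_f(y)]=0~,\qquad[\gamma_e(x),\beta_a(y)]=-a_e\{x,y\}~,\\
[L_e,\beta_a(x)]=a_e\gamma_e(x)~,\qquad[L_e,\gamma_f(x)]=0~.
\end{gathered}
\end{equation}

Fix a spanning tree $T$. For $e\notin T$, let $a^e$ be the cycle supported on $T\cup\{e\}$ with coefficient one on $e$. These cycles form a basis of $H_1(\Gamma)$. For $u=(a,\alpha)\in W$ set
\[
\xi_u(x)=\beta_a(x)+\sum_{e\notin T}\alpha(a^e)\,\gamma_e(x)~.
\]
By the antisymmetry of $\{-,-\}$, Eq.~\eqref{eq:relations} implies
\begin{equation}\label{eq:clifford}
[\xi_u(x),\xi_{u'}(y)]=\Omega(u,u')\,\{x,y\}~.
\end{equation}

\subsection{Fock decomposition for one vertex}

In this subsection $\Gamma$ has one vertex and $g$ loops, so all $2g$ copies of $\fz$ act alike on a $\Gamma$-module $M$. Subquotients of $\Gamma$-modules are $\Gamma$-modules. Since the characters $\chi_\lambda$ are distinct, the graded simple $\Gamma$-modules are the $\LL_\lambda^{\otimes2g}$, up to shifts of weight and parity.

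For each $h$, the module $M$ has a finite filtration whose subquotients are either simple or zero in weights at most $h$. To see this, take a simple $\fj^{\oplus2g}$-submodule of the lowest weight space. It generates a submodule with a simple quotient, and we induct on $\dim M_{\leqslant h}$. We call such a filtration a \emph{local composition series}.

It follows that $M=\bigoplus_\lambda M_\lambda$, where $M_\lambda$ is the generalized eigenspace of the $S_{i,[0]}$ for the character $\chi_\lambda$. It also follows that an element $\zeta\in Z$ of weight zero acts on each weight space of $M_\lambda$ with the single eigenvalue $\chi_\lambda(\zeta)$. Let $Z_\lambda$ be the localization of $Z$ at the elements of weight zero on which $\chi_\lambda$ does not vanish. Then $Z_\lambda$ acts on $M_\lambda$ and on $H(M_\lambda)$. We extend $\xi_u$ linearly over $Z_\lambda$ to $Z_\lambda\otimes\mathcal F$, and let $B$ be the $Z_\lambda$-bilinear extension of $\{-,-\}$ to this module. Eq.~\eqref{eq:clifford} continues to hold with $B$ in place of $\{-,-\}$.

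\begin{lem}\label{lem:darboux}
There are homogeneous elements $x_p,y_p\in Z_\lambda\otimes\mathcal F$, for $p\geqslant1$, with
\[
B(x_p,y_q)=\delta_{pq}~,\qquad B(x_p,x_q)=B(y_p,y_q)=0~.
\]
Their weights are $-n_p$ and $n_p$, where each $n\geqslant1$ occurs $r_n(\lambda)$ times among the $n_p$.
\end{lem}

\begin{proof}
Lemma \ref{lem:rank} provides $x_p^0,y_p^0\in\mathcal F$ of these weights that satisfy the relations after applying $\chi_\lambda$. Here we use that $\chi_\lambda$ vanishes in nonzero weights. Suppose $x_q,y_q$ have been constructed for $q<p$ and agree with $x_q^0,y_q^0$ modulo $\ker\chi_\lambda$. Apply the projection
\[
v\mapsto v-\sum_{q<p}\big(B(v,y_q)\,x_q-B(v,x_q)\,y_q\big)
\]
to $x_p^0$ and $y_p^0$, and call the results $x_p'$ and $y_p$. They are homogeneous, orthogonal to the earlier vectors, and unchanged modulo $\ker\chi_\lambda$. The element $B(x_p',y_p)$ has weight zero and is sent to $1$ by $\chi_\lambda$, so it is invertible. Set $x_p=B(x_p',y_p)^{-1}x_p'$.
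\end{proof}

We fix these elements once and for all. The operators $\xi_u(x_p)$ and $\xi_u(y_p)$ satisfy canonical anticommutation relations with constant coefficients. The former lower the weight and the latter raise it. Their Fock module is
\[
\mathsf F_\lambda={\textstyle\bigwedge}(W\otimes U_\lambda)~,
\]
where we identify $U_\lambda$ with the span of the $y_p$. It carries a natural action of ${\rm Sp}(W)$. Any graded module over these relations with weights bounded below is the tensor product of $\mathsf F_\lambda$ with its space of vacuum vectors. Thus
\begin{equation}\label{eq:fock}
H(M_\lambda)\cong\mathsf F_\lambda\otimes N(M_\lambda)~,\qquad N(M_\lambda)\coloneqq\bigcap_{u,p}\ker\xi_u(x_p)~.
\end{equation}

\begin{prop}\label{prop:vacuum}
The space $N(M_\lambda)$ is concentrated in degree zero. Its dimension in weight $h$ is the multiplicity in $M$ of the simple module $\LL_\lambda^{\otimes2g}$ with lowest weight $h$.
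\end{prop}

\begin{proof}
First let $M=\LL_\lambda^{\otimes2g}$, so that $H(M)=H(\LL_\lambda\otimes\LL_\lambda)^{\otimes g}$. By Lemma \ref{lem:bound}, $\ch H(M)\leqslant\ch\mathsf F_\lambda$, and the lowest weight space is a line in degree zero. By Eq.~\eqref{eq:fock}, this line is all of $N(M)$.

The operators $\xi_u(x_p)$ and $\xi_u(y_p)$ are induced by odd chain maps that are natural in $M$. They therefore commute, up to sign, with the maps in the long exact cohomology sequence of a short exact sequence of $\Gamma$-modules. Passing to vacuum vectors is exact, since it is inverse to tensoring with $\mathsf F_\lambda$. So the spaces $N^d$ also form long exact sequences. Both assertions follow, in any given weight, by induction along a local composition series.
\end{proof}

\subsection{Hard Lefschetz and the period matrix}

We return to a general graph. The following standard lemma reduces it to one vertex. We indicate the gauged Lie algebra by a subscript.

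\begin{lem}\label{lem:contract}
Let $\fg=\fg_1\oplus\fg_2$ be semisimple, and suppose that $\overline\CV=H_{\fg_1}(\CV)$ is concentrated in degree zero. Then $H_\fg(\CV)\cong H_{\fg_2}(\overline\CV)$ as graded vertex algebras.
\end{lem}

\begin{proof}
Let $\tau\subset C_{\fg_1}(\CV)$ be the DG subalgebra spanned by the vectors of negative degree and the cocycles of degree zero. It contains the currents of $\fg_2$, and the maps $C_{\fg_1}(\CV)\leftarrow\tau\to\overline\CV$ are quasi-isomorphisms. Applying $C_{\fg_2}$ gives maps of bicomplexes that are finite in each weight. These maps are quasi-isomorphisms for the first differential, hence for the total differential.
\end{proof}

Lying on a common simple cycle is an equivalence relation on the edges of $\Gamma$ that are not bridges. We call the classes $\Gamma_1,\dots,\Gamma_k$ the \defterm{blocks} of $\Gamma$, and write $g_i$ for their first Betti numbers. We have $H_1(\Gamma)=\bigoplus_iH_1(\Gamma_i)$, and accordingly $W=\bigoplus_iW_i$.

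\begin{thm}\label{thm:graph}
Let $\CV$ be a $\Gamma$-algebra. Suppose that its cohomology $\overline\CV$ with respect to the edges of a spanning tree $T$ is nonzero and concentrated in degree zero. Then there is an isomorphism, preserving weights and degrees,
\[
H(\CV)\cong\bigoplus_\lambda{\textstyle\bigwedge}(W\otimes U_\lambda)\otimes N(\overline\CV_\lambda)~,
\]
under which $L_\omega$ acts as $\ell_\omega\in\fsp(W)$. Moreover:
\begin{enumerate}
\item[(i)] $\omega$ is Lefschetz if and only if the period matrix $\ell_\omega$ is nondegenerate.
\item[(ii)] The $\bQ^-\bQ^+_\omega$ lemma holds whenever all $\omega_e>0$, and $C(\CV)$ is formal.
\item[(iii)] $\fL(\CV)=\bigoplus_i\fsp(W_i)\cong\bigoplus_i\fsp(2g_i,\C)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:beta}, the centers at all vertices coincide in $\overline\CV$. So $\overline\CV$ is an algebra for the one-vertex graph $\Gamma/T$, and Lemma \ref{lem:contract} identifies $H(\CV)$ with $H(\overline\CV)$. For $e\notin T$, the cocycles $\gamma_e(z)$ and $\beta_{a^e}(z)$ lie in the intermediate complex $C_{\fg_2}(\tau)$ of that lemma. Their images in $C(\overline\CV)$ are $\gamma_e(z)$ and $\beta_e(z)$, because the terms $\beta_f(z)$ with $f\in T$ have negative degree for the tree. The identification therefore respects the operators $\xi_u(x)$, as well as the action of $Z$. Eq.~\eqref{eq:fock} now gives the decomposition.

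To identify $L_\omega$ we use one observation twice: by Proposition \ref{prop:vacuum}, an operator of nonzero degree that preserves the space of vacuum vectors must annihilate it. Let $f$ be any edge. By Eq.~\eqref{eq:relations}, the operator $\gamma_f(x)-\xi_{(0,[f])}(x)$ anticommutes with all the $\xi_u(y)$. It has degree one, so it annihilates the vacuum vectors and hence vanishes. Eq.~\eqref{eq:relations} then reads
\[
[L_f,\xi_u(x)]=\xi_{\ell_fu}(x)~.
\]
So $L_f$ preserves the space of vacuum vectors, and as it has degree two it annihilates them. The same commutation relation now shows that $L_f$ acts as $\ell_f$.

(i) If the period matrix is nondegenerate, let $\ell_\omega^{-1}:H^1(\Gamma)\to H_1(\Gamma)$ be its inverse, extended by zero to $W$. Then $(\ell_\omega,\Pi,\ell_\omega^{-1})$ is an $\fsl(2)$ triple in $\fsp(W)$. So $\omega$ is Lefschetz and $F_\omega=\ell_\omega^{-1}$. The converse holds because $W$ is a direct summand of the representation $H(\CV)$, since some $N(\overline\CV_\lambda)$ is nonzero.

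(ii) For positive $\omega_e$ the period matrix is positive-definite. Apply Theorem \ref{thm:criterion}.

(iii) Since $W$ occurs in $H(\CV)$, the Lie algebra $\fL(\CV)$ is the subalgebra $\mathfrak l\subset\fsp(W)$ generated by the triples in (i). It contains every $\ell_e$ by linearity. The subspaces $H_1(\Gamma_i)$ are mutually orthogonal for every period matrix, so $\mathfrak l$ is contained in $\mathfrak s=\bigoplus_i\fsp(W_i)$. Decompose $\mathfrak s=\mathfrak s_{-2}\oplus\mathfrak s_0\oplus\mathfrak s_2$ by degree, where $\mathfrak s_2=\bigoplus_i{\rm Sym}^2H^1(\Gamma_i)$. For edges $e$ and $f$ we compute
\[
[\ell_e,[\ell_f,\ell_\omega^{-1}]]=-\big\langle[e],\ell_\omega^{-1}[f]\big\rangle\,\big([e]\otimes[f]+[f]\otimes[e]\big)~.
\]
Suppose $e$ and $f$ lie on a simple cycle $a$. Let $\omega$ equal $t$ on the edges of $a$ and $1$ on all other edges. At $t=0$ the period matrix has kernel $\C a$, so its adjugate is a nonzero multiple of $a\otimes a$. Since $a_ea_f\neq0$, the coefficient $\langle[e],\ell_\omega^{-1}[f]\rangle$ is nonzero for small $t>0$. The edges of $\Gamma_i$ span $H^1(\Gamma_i)$, so $\mathfrak s_2\subset\mathfrak l$. The Weyl element of any one of the triples normalizes $\mathfrak l$ and exchanges $\mathfrak s_2$ with $\mathfrak s_{-2}$. These two subspaces generate $\mathfrak s$, so $\mathfrak l=\mathfrak s$.
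\end{proof}

\section{Chiral algebras of class $\CS$}\label{sec:classS}

We now apply Theorem \ref{thm:graph} to class $\CS$. We first recall the genus-zero algebras, then prove the main theorem and compare it with the known example in genus two.

\subsection{Gluing spheres}

\begin{thm}[Arakawa \cite{Ara}; see also {\cite[Section 3]{BN}}]\label{thm:arakawa}
For each $b\geqslant3$ there is a vertex operator algebra $\bV_b$ with $b$ commuting morphisms $V^{-h^\vee}(\fj)\to\bV_b$, one for each puncture, that agree on $\fz$.\footnote{Conventions differ by composing some of these morphisms with $\theta$. This does not affect (i): the construction is natural in $\fj$, so applying $\theta$ at all punctures at once lifts to an automorphism of $\bV_b$.} These algebras have the following properties.
\begin{enumerate}
\item[(i)] The cohomology of $\bV_b\otimes\bV_{b'}$ with respect to one puncture of each factor is concentrated in degree zero. It is isomorphic to $\bV_{b+b'-2}$, compatibly with the currents at the remaining punctures.
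\item[(ii)] For elements $x_1,\dots,x_b$ of the maximal torus,
\[
\Tr_{\bV_b}\big(q^{L_0}x_1\cdots x_b\big)=\sum_\lambda\Big(q^{\langle\lambda,\rho^\vee\rangle}\prod_{n\geqslant1}(1-q^n)^{r_n(\lambda)}\Big)^{b-2}\prod_{k=1}^b\ch\VV_\lambda(q,x_k)~.
\]
\end{enumerate}
\end{thm}

Let $\Gamma$ be a connected graph with first Betti number $g$. Distribute $s$ external legs among its vertices so that each vertex $v$ has total valence $b_v\geqslant3$. Then $\CV_\Gamma=\bigotimes_v\bV_{b_v}$ is a $\Gamma$-algebra, and we call $C(\CV_\Gamma)$ its \defterm{gluing complex}. Apply Theorem \ref{thm:arakawa}(i) and Lemma \ref{lem:contract} to the edges of a spanning tree, one at a time. The cohomology with respect to the tree is then $\bV_{2g+s}$, in degree zero. So $H(\CV_\Gamma)$ is the $g$-fold self-gluing of $\bV_{2g+s}$. This is the \defterm{chiral algebra of class $\CS$} of genus $g$ with $s$ maximal punctures, which does not depend on $\Gamma$ \cite{BPRR,Ara}. We denote it by $\CV_{g,s}$.

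\subsection{Formality and symplectic automorphisms}

\begin{thm}\label{thm:classS}
Let $\fj$ be a simple Lie algebra, $g\geqslant1$, and $2g-2+s>0$.
\begin{enumerate}
\item[(i)] For every $\Gamma$, the gluing complex satisfies the $\bQ^-\bQ^+_\omega$ lemma for all positive $\omega$, and it is formal.
\item[(ii)] The group ${\rm Sp}(2g,\C)$ acts faithfully on $\CV_{g,s}$ by weight-preserving vertex algebra automorphisms that fix the currents at the punctures. Its Lie algebra is $\fL(\CV_\Gamma)$ for a graph $\Gamma$ with one block.
\item[(iii)] For $y\in{\rm Sp}(2g,\C)$,
\begin{multline}\label{eq:character}
\Tr_{\CV_{g,s}}\big(q^{L_0}\,y\,x_1\cdots x_s\big)\\
=\sum_\lambda q^{(2g-2+s)\langle\lambda,\rho^\vee\rangle}\prod_{n\geqslant1}\Big((1-q^n)^{s-2}\det(1+q^ny)\Big)^{r_n(\lambda)}\prod_{k=1}^s\ch\VV_\lambda(q,x_k)~.
\end{multline}
\item[(iv)] Let $\fj=\fsl(2)$, and let $\Gamma$ have one block and all $b_v=3$. Then a maximal compact subgroup ${\rm USp}(2g)$ preserves the graded-unitary structure that \cite{BG} places on $H(\CV_\Gamma)$.
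\end{enumerate}
\end{thm}

\begin{rmk}
The one-vertex graph has $g$ blocks, so self-gluing $\bV_{2g+s}$ exhibits only the subalgebra $\fsl(2)^{\oplus g}$. This is the complexified Lie algebra of the group ${\rm USp}(2)^g$ in the question of \cite{BG}. The remaining symmetries come from the Lefschetz operators of the edges that have been contracted.
\end{rmk}

\begin{proof}
We have seen that $\CV_\Gamma$ satisfies the hypothesis of Theorem \ref{thm:graph}, with $\overline\CV=\bV_{2g+s}$. This gives (i).

A graph with one block and all $b_v=3$ always exists: take a circle, and attach $g-1$ chords and $s$ legs at $2g-2+s$ distinct points. For a graph with one block, Theorem \ref{thm:graph}(iii) gives $\fL(\CV_\Gamma)=\fsp(W)$. By Proposition \ref{prop:derivations}, it acts by derivations and annihilates the currents at the punctures, which involve no ghosts. Weight spaces are finite-dimensional, so the action integrates to the simply connected group ${\rm Sp}(W)$. It is faithful because $W$ occurs in $\CV_{g,s}$. This proves (ii).

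The characters of the modules $\LL_\lambda^{\otimes2g}$ have linearly independent leading terms, so the multiplicities in Proposition \ref{prop:vacuum} can be read off from Theorem \ref{thm:arakawa}(ii). We do this in each joint eigenspace of the tori at the $s$ remaining punctures. Theorem \ref{thm:FG} gives $\ch\VV_\lambda=\ch\LL_\lambda\cdot\prod_n(1-q^n)^{-r_n(\lambda)}$, and hence
\[
\ch N(\overline\CV_\lambda)=q^{(2g-2+s)\langle\lambda,\rho^\vee\rangle}\prod_{n\geqslant1}(1-q^n)^{(s-2)r_n(\lambda)}\prod_{k=1}^s\ch\VV_\lambda(q,x_k)~.
\]
The trace of $q^{L_0}y$ on $\bigwedge(W\otimes U_\lambda)$ is $\prod_n\det(1+q^ny)^{r_n(\lambda)}$, which proves (iii).

For $\fj=\fsl(2)$, the algebra $\bV_3$ is the symplectic boson algebra of $(\C^2)^{\otimes3}$ \cite{Ara}. So $\CV_\Gamma$ is the matter algebra of a Lagrangian theory, which is graded-unitary with a good action \cite{BG}. Now (iv) follows from (ii) and Theorem \ref{thm:semisimple}.
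\end{proof}

\begin{rmk}
At $y=-1$, Eq.~\eqref{eq:character} becomes the class $\CS$ formula for the Schur index \cite{GRRY}. For $\fj=\fsl(2)$ and $(g,s)=(2,0)$, writing representations of ${\rm Sp}(4,\C)$ in boldface, it begins
\[
1+q+(5+2\cdot\mathbf4)\,q^2+(9+4\cdot\mathbf4+\mathbf5)\,q^3+\cdots~.
\]
This agrees with the strong generators found in \cite{KN,BM}: one singlet of weight one, three singlets and two copies of $\mathbf4$ of weight two, and one $\mathbf5$ of weight three.
\end{rmk}

\begin{rmk}
On the complex, each edge has its own $\fsl(2)$, and these commute. They need not preserve the harmonic representatives, which is why $\fL(\CV)$ can be larger. Take $\fj=\fsl(2)$ and two vertices joined by three edges. The cocycle $\beta_a(S_1)$ is harmonic, because there are no cochains of weight two and degree $-2$. However, the differential of a single edge $e$ sends it to $a_e(S_1'-S_1'')$, which is nonzero when $a_e\neq0$. Thus the Laplacian is not in general the sum of the Laplacians of the factors of $\fg$, contrary to a statement in \cite[Section 4.4]{BG}. We have used nothing from that subsection.
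\end{rmk}

\begin{physrmk}
It is natural to read $\omega_e$ as the inverse square of the coupling of the gauge group on the edge $e$, and $W$ as the first homology of the closed surface obtained by thickening $\Gamma$. Then $\exp\ell_e$ is, up to orientation, the action of the Dehn twist about the corresponding tube. This fits Costello's suggestion, recorded in \cite{BG}, that the automorphisms are related to $S$-duality. We offer this only as an interpretation.
\end{physrmk}

\begin{thebibliography}{BLLPRR}

\bibitem[ABLR]{ABLR} A.~Arabi Ardehali, C.~Beem, M.~Lemos, and L.~Rastelli, \emph{Graded unitarity in the SCFT/VOA correspondence}, preprint, 2025.

\bibitem[Ara]{Ara} T.~Arakawa, \emph{Chiral algebras of class $\CS$ and Moore--Tachikawa symplectic varieties}, arXiv:1811.01577.

\bibitem[BG]{BG} C.~Beem and N.~Garner, \emph{On the semi-infinite cohomology of graded-unitary vertex algebras}, arXiv:2509.10364.

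\bibitem[BLLPRR]{BLLPRR} C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli, and B.~C.~van Rees, \emph{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. \textbf{336} (2015).

\bibitem[BM]{BM} C.~Beem and C.~Meneghelli, \emph{A geometric free field realisation for the genus-two class $\CS$ theory of type $\mathfrak a_1$}, arXiv:2104.11668.

\bibitem[BN]{BN} C.~Beem and S.~Nair, \emph{Twisted chiral algebras of class $\CS$ and mixed Feigin--Frenkel gluing}, arXiv:2201.13435.

\bibitem[BPRR]{BPRR} C.~Beem, W.~Peelaers, L.~Rastelli, and B.~C.~van Rees, \emph{Chiral algebras of class $\CS$}, arXiv:1408.6522.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, and D.~Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975).

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992).

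\bibitem[Fre]{Fre} E.~Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem[FG1]{FGD} E.~Frenkel and D.~Gaitsgory, \emph{$D$-modules on the affine Grassmannian and representations of affine Kac--Moody algebras}, Duke Math. J. \textbf{125} (2004).

\bibitem[FG2]{FGW} E.~Frenkel and D.~Gaitsgory, \emph{Weyl modules and opers without monodromy}, arXiv:0706.3725.

\bibitem[FG3]{FGS} E.~Frenkel and D.~Gaitsgory, \emph{Local geometric Langlands correspondence: the spherical case}, arXiv:0711.1132.

\bibitem[FT]{FT} E.~Frenkel and C.~Teleman, \emph{Self-extensions of Verma modules and differential forms on opers}, Compos. Math. \textbf{142} (2006).

\bibitem[FGZ]{FGZ} I.~Frenkel, H.~Garland, and G.~Zuckerman, \emph{Semi-infinite cohomology and string theory}, Proc. Nat. Acad. Sci. USA \textbf{83} (1986).

\bibitem[GRRY]{GRRY} A.~Gadde, L.~Rastelli, S.~S.~Razamat, and W.~Yan, \emph{Gauge theories and Macdonald polynomials}, Comm. Math. Phys. \textbf{319} (2013).

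\bibitem[KN]{KN} K.~Kiyoshige and T.~Nishinaka, \emph{The chiral algebra of genus two class $\CS$ theory}, JHEP \textbf{02} (2021), 199.

\bibitem[LL]{LL} E.~Looijenga and V.~Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. \textbf{129} (1997).

\bibitem[Mer]{Mer} S.~Merkulov, \emph{Formality of canonical symplectic complexes and Frobenius manifolds}, Internat. Math. Res. Notices (1998), no.~14.

\bibitem[Ver]{Ver} M.~Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. \textbf{6} (1996).

\end{thebibliography}

\end{document}
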